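\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}

\title{Independent packings and tree-independence number:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dallard, Milani\v{c}, and \v{S}torgel proved that the Max Weight Independent
Packing problem is solvable in polynomial time when the input graph comes with
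a tree decomposition of bounded independence number. They transfer the
decomposition to an auxiliary graph, make it nice, and run a dynamic program
over its nodes. We give a short, self-contained proof that needs none of these
steps. The decomposition serves only to put the subgraphs in a linear order.
Along this order we apply the rule ``take the next subgraph or skip it'', but
we record the differences between consecutive optimal values instead of the
values. A cancellation shows that each difference depends on a single bag. The
resulting algorithm has one recurrence, meets the original time bound, and
specializes to Frank's algorithm for chordal graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Tree-independence number}

A set of pairwise non-adjacent vertices can use only a few vertices of a dense
bag of a tree decomposition, however large that bag is. This suggests measuring
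a tree decomposition by its \emph{independence number}, the largest size of an
independent set contained in one bag. Minimizing over all decompositions gives
the \emph{tree-independence number} of a graph, introduced independently by
Yolov~\cite{Yolov} and by Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS}.
The parameter is at most one precisely for chordal graphs, and it is bounded on
every class of bounded treewidth~\cite{DMS}. When it is bounded, a
decomposition of bounded independence number can be found in polynomial
time~\cite{Yolov,DFGKM}.

\subsection{Independent packings}

An instance of \textsc{Max Weight Independent Packing} consists of a graph $G$
and a finite family $\HH=\{H_j\}_{j\in J}$ of connected nonnull subgraphs of
$G$, with nonnegative rational weights $w_j$. The goal is to select subgraphs
of largest total weight that are pairwise vertex-disjoint and pairwise joined
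by no edge. One-vertex subgraphs give \textsc{Max Weight Independent Set}, and
two-vertex subgraphs give \textsc{Max Weight Induced Matching}. The main result
of~\cite{DMS} is the following.

\begin{theorem}[{Dallard, Milani\v{c}, and \v{S}torgel~\cite[Theorem~7.2]{DMS}}]
\label{thm:DMS}
Fix an integer $k\ge 1$. If $G$ is supplied with a tree decomposition
$(T,\{X_t\}_{t\in V(T)})$ of independence number at most $k$, then
\textsc{Max Weight Independent Packing} can be solved in time
\[
\OO\Big(|J|\cdot\big((|J|+|V(T)|)\cdot|V(G)|+|E(G)|+|J|^{k}\cdot|V(T)|\big)\Big)\,.
\]
\end{theorem}

\subsection{Our results}

We give a simpler proof of Theorem~\ref{thm:DMS}, starting from the definition
of a tree decomposition and using no result from the literature. It yields the
following.

\begin{enumerate}[label=(\arabic*)]
\item Theorem~\ref{thm:DMS} holds with the running time
\[
\OO\Big(|V(G)|\cdot|V(T)|+|J|\cdot\big(|J|\cdot|V(G)|+|E(G)|\big)+|J|^{k+1}\Big)
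\]
(see Theorem~\ref{thm:main}). Each term here is dominated by a term of the
original bound, and $|J|^{k+1}$ is no longer multiplied by $|V(T)|$.

\item The same algorithm gives the variants in~\cite{DMS} for subgraphs of
bounded order and for $\ell$-refined tree decompositions
(see Corollaries~\ref{cor:order} and~\ref{cor:refined}).
\end{enumerate}

\subsection{Overview of our methodology}

We root the decomposition and number the subgraphs by the depth of the highest
bag they meet. Let $f_j(I)$ be the best weight obtainable from
$H_j,H_{j+1},\ldots$ once a set $I$ of earlier subgraphs has been selected.
These numbers obey the obvious take-or-skip rule. They are too numerous to
tabulate, since $f_j(I)$ may depend on elements of $I$ lying in many different
branches of the tree.

We therefore pass to the differences $g_j(I)=f_j(I)-f_{j+1}(I)$. By
telescoping, they satisfy a recurrence of their own, in which the contributions
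of all other branches cancel. Consequently, $g_j(I)$ depends only on those
subgraphs selected in $I$ that meet the highest bag meeting $H_j$
(Lemma~\ref{lem:local}), and there are at most $k$ of them. One backward pass
tabulates the differences, and one greedy forward pass outputs an optimal
packing.

\subsection{Relation to previous work}

The proof in~\cite{DMS} constructs a tree decomposition of the conflict graph
of $\HH$ and converts it into a nice one by a seven-step procedure. It then
uses separate recurrences for leaf, introduce, forget, and join nodes, whose
correctness is taken from the treewidth literature~\cite{Cygan}. Later and more
general algorithms~\cite{Lima,LPR} also rest on bottom-up dynamic programming
over a decomposition.

The simplest earlier route we know avoids nice decompositions by using the
dynamic program of Kleinberg and Tardos~\cite[Section~10.4]{KT}, which works
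equally well for bags of small independence number. That route still requires a
decomposition of the conflict graph, the separation property of bags, and a
cut-and-paste argument showing that optimal solutions below the children of a
node can be combined. Its recurrence maximizes, for every child, over all
compatible independent subsets of the child's bag. In the present proof no
solutions are cut or pasted, the only maximum in the recurrence is between two
numbers, and the tree is not used after Lemma~\ref{lem:order}.

Several ingredients are not ours. The algorithm is a form of variable
elimination~\cite{BB,Dechter}, and its two passes follow Frank's algorithm for
chordal graphs~\cite{Frank} (see Remark~\ref{rem:Frank}). Ordering subtrees by
their highest nodes is the standard way to obtain an elimination ordering from
a subtree representation (see~\cite{Gavril} for such representations).
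Representing a connected subgraph by the subtree of bags it meets goes back to
Cameron and Hell~\cite{CH} for chordal graphs. This idea and the count in
Lemma~\ref{lem:order}(c) also underlie~\cite[Lemma~6.1]{DMS}. Finally,
differences of optimal values are known as \emph{bonuses} or \emph{cavities}.
Gamarnik, Nowicki, and Swirszcz~\cite{GNS} used them for independent sets in
trees and sparse random graphs. Gamarnik, Goldberg, and Weber~\cite{GGW}
derived a telescoping recursion for them in arbitrary graphs, in the spirit of
Weitz~\cite{Weitz}, and truncated it to obtain approximations. Our contribution
is the observation that telescoping along the order above leaves only
polynomially many differences to compute, which proves Theorem~\ref{thm:DMS}
directly.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:order} defines the
order, Section~\ref{sec:gains} studies the differences, and
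Section~\ref{sec:packings} gives the algorithm and its consequences.
Section~\ref{sec:open} contains two questions.

\section{Preliminaries}\label{sec:prelim}

We write $[p]=\{1,\ldots,p\}$, with $[0]=\emptyset$, and abbreviate
$I\cup\{j\}$ to $I+j$. For $Y\subseteq V(G)$, the set $N[Y]$ consists of $Y$
and all neighbors of vertices in $Y$.

A \emph{tree decomposition} $\TT=(T,\{X_t\}_{t\in V(T)})$ of $G$ consists of a
tree $T$ and \emph{bags} $X_t\subseteq V(G)$ with two properties: both ends of
each edge lie in a common bag, and the nodes whose bags contain any given
vertex induce a nonnull subtree of $T$. Its independence number is denoted by
$\alpha(\TT)$. In a rooted tree, the \emph{depth} of a node is its distance
from the root, and each node counts as its own ancestor.

Throughout, we fix an instance $(G,\HH,w)$ and a tree decomposition $\TT$ of
$G$ with $\alpha(\TT)\le k$. We put $n=|V(G)|$ and $m=|J|$, and assume
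$m\ge 1$. Distinct $i,j\in J$ \emph{conflict} if $V(H_i)$ meets $N[V(H_j)]$,
that is, if $H_i$ and $H_j$ share a vertex or are joined by an edge. A
\emph{packing} is a set $P\subseteq J$ with no two elements in conflict. Its
weight is $w(P)=\sum_{j\in P}w_j$. As in~\cite{DMS}, the integer $k$ is a
constant and arithmetic on weights takes unit time.

\section{Ordering the subgraphs}\label{sec:order}

In this section we extract all the information we need from $\TT$.

Root $T$ arbitrarily. For $j\in J$, let $T_j$ be the subgraph of $T$ induced by
the nodes whose bags meet $V(H_j)$. It is the union of the subtrees of the
vertices of $H_j$. Since $H_j$ is connected and the subtrees of adjacent
vertices intersect, $T_j$ is a subtree. Let $t_j$ be its node of least depth,
which is an ancestor of every node of $T_j$. Rename the indices so that $J=[m]$
and the depths of $t_1,\ldots,t_m$ are nondecreasing, and set
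\[
B_j=\{\,i<j : V(H_i)\cap X_{t_j}\neq\emptyset\,\}\,.
\]

\begin{lemma}\label{lem:order}
The sets $B_1,\ldots,B_m$ have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $i<j$ and $i$ conflicts with $j$, then $i\in B_j$.
\item If $i<j$ and $i,j\in B_u$ for some $u$, then $i\in B_j$.
\item Every packing contained in $B_j+j$ has at most $k$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
In both (a) and (b), the trees $T_i$ and $T_j$ have a common node $t$. In (a),
take a node whose bag contains the shared vertex or both ends of the joining
edge, and in (b), take $t=t_u$. Both $t_i$ and $t_j$ are ancestors of $t$, and
$t_j$ is at least as deep as $t_i$. Hence $t_j$ lies on the path from $t_i$ to
$t$, and so in $T_i$. This means that $i\in B_j$.

For (c), choose a vertex of $V(H_i)\cap X_{t_j}$ for each element $i$ of the
packing. These vertices are distinct, pairwise non-adjacent, and in one bag.
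\end{proof}

\section{Gains}\label{sec:gains}

We now define the numbers that the algorithm will compute.

\begin{definition}
A set $I\subseteq J$ \emph{blocks} an index $j\notin I$ if some element of $I$
conflicts with $j$. For $j\in[m+1]$ and $I\subseteq[j-1]$, let $f_j(I)$ be the
maximum weight of a packing contained in $\{j,\ldots,m\}$ none of whose
elements is blocked by $I$. For $j\in[m]$, the \emph{gain} of $j$ given $I$ is
\[
g_j(I)=f_j(I)-f_{j+1}(I)\,.
\]
\end{definition}

Thus $f_1(\emptyset)$ is the optimal weight and $f_{m+1}$ is identically zero.
If $I$ blocks $j$, then $g_j(I)=0$. Otherwise $j$ can be skipped or taken, so
\begin{equation}\label{eq:branch}
f_j(I)=\max\big\{f_{j+1}(I),\; w_j+f_{j+1}(I+j)\big\}\,.
\end{equation}
Subtract $f_{j+1}(I)$ from both sides, and expand $f_{j+1}$ as the telescoping
sum $g_{j+1}+\cdots+g_m$. We obtain, whenever $I$ does not block $j$,
\begin{equation}\label{eq:gain}
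g_j(I)=\max\Big\{0,\; w_j+\sum_{u>j}\big(g_u(I+j)-g_u(I)\big)\Big\}\,.
\end{equation}

The next lemma is the key step.

\begin{lemma}\label{lem:local}
For all $j\in[m]$ and $I\subseteq[j-1]$, we have $g_j(I)=g_j(I\cap B_j)$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. Let $S=I\cap B_j$. By
Lemma~\ref{lem:order}(a), either both $I$ and $S$ block $j$, in which case both
gains are zero, or neither does. In the second case, by~\eqref{eq:gain}, it
suffices to show that for every $u>j$,
\[
g_u(I+j)-g_u(I)=g_u(S+j)-g_u(S)\,.
\]
(For $j=m$ there is nothing to show.) By induction, $g_u$ depends only on the
intersection of its argument with $B_u$. If $j\notin B_u$, both sides are
therefore zero. If $j\in B_u$, then Lemma~\ref{lem:order}(b) gives
$I\cap B_u\subseteq B_j$. Hence $I\cap B_u=S\cap B_u$, and the two sides agree
term by term.
\end{proof}

\section{Weighted independent packings}\label{sec:packings}

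The algorithm uses a table $c$ whose entries are all initially zero.

\begin{enumerate}
\item For $j=m,\ldots,1$ and for every $S\subseteq B_j$ such that $S+j$ is a
packing, set
\[
c[j,S]=\max\Big\{0,\; w_j+\sum_{u>j}
\big(c[u,(S+j)\cap B_u]-c[u,S\cap B_u]\big)\Big\}\,.
\]
\item Start with $I=\emptyset$. For $j=1,\ldots,m$, add $j$ to $I$ if
$c[j,I\cap B_j]>0$. Return $I$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Fix an integer $k\ge1$. Given $G$, $\HH$, $w$, and a tree decomposition $\TT$
of $G$ with $\alpha(\TT)\le k$, a maximum-weight packing can be found in time
\[
\OO\big(n\cdot|V(T)|+m\cdot(mn+|E(G)|)+m^{k+1}\big)\,.
\]
In particular, Theorem~\ref{thm:DMS} holds.
\end{theorem}

\begin{proof}
\textbf{Correctness.}
We first show, by downward induction on $j$, that after Step~1 every packing
$I\subseteq[j-1]$ satisfies $c[j,I\cap B_j]=g_j(I)$. Let $S=I\cap B_j$, so that
$g_j(I)=g_j(S)$ by Lemma~\ref{lem:local}. If $S$ blocks $j$, then $c[j,S]$
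keeps its initial value $0=g_j(S)$. Otherwise both $S$ and $S+j$ are packings,
and by induction Step~1 evaluates the right-hand side of~\eqref{eq:gain} at
$S$.

Step~2 thus adds $j$ exactly when $g_j(I)>0$. We claim that when $j$ is about
to be considered, $I$ is a packing and
\[
w(I)+f_j(I)=f_1(\emptyset)\,.
\]
This is clear for $j=1$. If $g_j(I)=0$, then $f_j(I)=f_{j+1}(I)$. If
$g_j(I)>0$, then $I$ does not block $j$, and $f_j(I)=w_j+f_{j+1}(I+j)$
by~\eqref{eq:branch}. In both cases the claim passes to $j+1$. Since
$f_{m+1}=0$, the returned packing has weight $f_1(\emptyset)$.

\smallskip\noindent\textbf{Running time.}
One scan of the bags in breadth-first order finds the least deep node
containing each vertex, in time $\OO(n\cdot|V(T)|)$. The node $t_j$ is the
least deep of the nodes found for the vertices of $H_j$, so the order is
obtained in further time $\OO(mn+m^2)$. For each $j$, we mark the vertices of
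$X_{t_j}$ and of $N[V(H_j)]$ in time $\OO(n+|E(G)|)$, and then scan all the
sets $V(H_i)$ in time $\OO(mn)$. This gives Boolean matrices for the conflict
relation and for the relation $i\in B_j$.

Every entry $c[u,R]$ that the algorithm accesses has $R$ a packing in $B_u$, so
$|R|\le k$ by Lemma~\ref{lem:order}(c). We may therefore store $c$ in an array
of size $\OO(m^{k+1})$, with constant access time. By the same lemma, Step~1
need only try sets $S$ with $|S|\le k-1$. There are $\OO(m^k)$ such pairs
$(j,S)$, and each is tested and evaluated in time $\OO(m)$. Step~2 takes time
$\OO(m^2)$.
\end{proof}

For subgraphs of bounded order, we recover~\cite[Theorem~7.3]{DMS}, where the
bound is $\OO(n^{r(k+1)}\cdot|V(T)|)$.

\begin{corollary}\label{cor:order}
Fix integers $k,r\ge1$. If $\alpha(\TT)\le k$ and the members of $\HH$ are
distinct subgraphs with at most $r$ vertices each, then a maximum-weight
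packing can be found in time $\OO(n\cdot|V(T)|+n^{r(k+1)})$. In particular,
\textsc{Max Weight Independent Set} can be solved in time
$\OO(n\cdot|V(T)|+n^{k+1})$.
\end{corollary}

\begin{proof}
For each $j$, the marking now takes time $\OO(n)$ and the scan takes time
$\OO(m)$. The total is $\OO(n\cdot|V(T)|+m(m+n)+m^{k+1})$, and $m=\OO(n^r)$.
\end{proof}

We also recover~\cite[Theorem~5.2]{DMS}, which concerns $\ell$-refined tree
decompositions. As in the proof given there, an operation on a set of at most
$k+\ell$ vertices is counted as one step.

\begin{corollary}\label{cor:refined}
Fix an integer $k\ge1$. Suppose that $G$ is supplied with a tree decomposition
and with sets $U_t\subseteq X_t$, $t\in V(T)$, such that $|U_t|\le\ell$ and
every independent subset of $X_t\setminus U_t$ has at most $k$ vertices. Then
\textsc{Max Weight Independent Set} can be solved in time
$\OO(2^{\ell}\cdot n^{k+1}\cdot|V(T)|)$.
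\end{corollary}

\begin{proof}
Run the algorithm on the one-vertex subgraphs, so that $B_j+j\subseteq X_{t_j}$.
Its correctness does not depend on the bound on $\alpha(\TT)$. An independent
subset of $X_t$ consists of a subset of $U_t$ and at most $k$ other vertices,
which leaves $\OO(2^\ell n^k)$ candidates. For each $j$, we index the entries
$c[j,\cdot\,]$ by the candidates for $t=t_j$ and test all of them, in total
time $\OO(2^\ell n^{k+1})$. A pair $(j,S)$ evaluated in Step~1 is determined by
the set $S+j$, whose largest element is $j$, and this set is an independent
subset of a bag. Hence $\OO(2^\ell n^k\cdot|V(T)|)$ pairs are evaluated, each
in time $\OO(n)$. The preprocessing and Step~2 take time
$\OO(n\cdot|V(T)|+n^2)$.
\end{proof}

\begin{remark}\label{rem:Frank}
Let $k=1$. Then $B_j$ consists exactly of the earlier indices in conflict with
$j$, and Step~1 only evaluates $S=\emptyset$. Writing $c_j=c[j,\emptyset]$, it
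reads
\[
c_j=\max\Big\{0,\;w_j-\sum_{u>j,\ u\text{ conflicts with }j}c_u\Big\}\,,
\]
and Step~2 greedily selects unblocked indices with $c_j>0$. This is Frank's
algorithm~\cite{Frank}, applied to the conflict graph with the perfect
elimination ordering $m,\ldots,1$.
\end{remark}

\section{Open questions}\label{sec:open}

Step~1 computes only $\OO(m^k)$ entries, but spends linear time on each. We
have made no attempt to share work between these sums.

\begin{question}
For fixed $k\ge2$, by how much can the exponent $k+1$ in
Theorem~\ref{thm:main} be lowered?
\end{question}

The \textsc{Max Weight Independent Set} problem remains polynomial-time
solvable if one only bounds the size of induced matchings all of whose edges
meet one bag~\cite{Yolov,Lima}. In that setting Lemma~\ref{lem:local} still
holds, but Lemma~\ref{lem:order}(c) can fail.

\begin{question}
Does the recurrence~\eqref{eq:gain} lead to a comparably short proof for such
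decompositions?
\end{question}

\end{document}
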